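\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\s}{\operatorname{c}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Winding Numbers and the Shift Operator]{Winding Numbers and the
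  Lusternik--Schnirelmann Inequality for the Shift Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Ginzburg and G\"urel that,
  when periodic orbits are isolated and non-constant, the shift
  operator strictly lowers spectral invariants in rational
  $S^1$-equivariant symplectic and Floer homology. A single Fourier
  coefficient has no zeros along Floer trajectories of small energy,
  and weighting the trajectories by its winding number splits the
  Gysin sequence. The argument works over the integers. It shows that
  in characteristic $p$ the strict inequality can fail only at the
  action of an orbit whose multiplicity is divisible by $p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The Gysin sequence of Bourgeois and Oancea, \cite{BO13}, equips
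$S^1$-equivariant Floer and symplectic homology with an operator $D$
of degree $-2$, called the shift operator. Ginzburg and G\"urel proved
in \cite{GG} that $D$ strictly lowers spectral invariants over $\Q$ if
the periodic orbits are isolated and non-constant, however degenerate
they may be. This Lusternik--Schnirelmann inequality is the basis of
their multiplicity theorems for closed Reeb orbits. The purpose of
this note is to derive the inequality, in full generality, directly
from the definition of $D$.

\subsubsection{The idea of the proof}
The model is the Leray--Hirsch argument for a principal circle bundle
$\pi\colon P\to B$, with Gysin sequence
$$
\cdots\to\Ho_*(P)\xrightarrow{\pi_*}\Ho_*(B)\xrightarrow{D}
\Ho_{*-2}(B)\xrightarrow{\pi^!}\Ho_{*-1}(P)\to\cdots .
$$
Suppose that a function $F\colon P\to\C\setminus\{0\}$ winds $k$ times
along each fiber, and let $\Theta$ be the cap product with the class
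in $\Ho^1(P;\Z)$ that it defines. Then $\pi_*\Theta\pi^!=\pm k$. Since
$\pi^!D=0$, it follows that $kD=0$.

In Floer theory we take for $F$ the function
$$
F(z)=\int_0^1 f(z(t))\,e^{-2\pi i kt}\,dt
$$
on the loop space, with $f$ chosen so that $|F|=1$ on the periodic
orbits at a given action level. The operator $\Theta$ is the Floer
differential with each trajectory weighted by the winding number of
$F$. For this to make sense, trajectories of small energy must avoid
the zeros of $F$. Because $F$ is Lipschitz for the $L^2$-metric, this
follows from the energy identity and the Arzel\`a--Ascoli theorem.

\subsubsection{Earlier work}
The proof in \cite{GG} is the only one we know of in this generality,
and it is the one invoked in recent work such as
\cite{CGG24,CGG26}. It reduces the inequality to the vanishing of $D$
on short action intervals, which is then established in three steps;
see \cite[Sects.\ 2.2.4, 2.3 and 2.4]{GG}. First, a second shift
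operator is defined by intersecting moduli spaces with a hyperplane
class, and is identified with $D$ by means of a special connection on
the Hopf bundle. Next, a pointwise elliptic estimate confines
trajectories of small energy to $C^1$-small neighborhoods of the
orbits, so that the complex decomposes into local ones. Finally, these
neighborhoods are retracted onto lens spaces, where the hyperplane
class is torsion, and the homological invariance of the intersection
action is applied.

We keep from \cite{GG} the reduction to short intervals and the
passage from Floer to symplectic homology, both reproved below. The
three steps are replaced by Lemmas \ref{lemma:energy} and
\ref{lemma:theta}. These need no second definition of $D$, no local
homology, and no moduli spaces, transversality results or elliptic
estimates beyond those used to construct the Gysin sequence. The
underlying topological fact is the same in both proofs: $F$ is an
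explicit trivialization of the $k$th power of a line bundle over the
lens spaces.

The ingredients have earlier sources. Equivariant maps to
$\C\setminus\{0\}$ are how one sees that finitely many non-trivial
circle orbits have index one in the sense of Benci, \cite{Be}; cf.\
\cite{FR}. Weighting trajectories by a one-cocycle is the familiar
degree-one case of Floer's cap action, \cite{Fl}; see, e.g.,
\cite[Sect.\ 4]{OS}. The compactness argument in Lemma
\ref{lemma:energy} is a variant of \cite[Exercise 1.22]{Sa}, which is
also used in \cite{GG}.

In special cases other routes are available, through substantial
comparison theorems. For a simple Reeb orbit, the local vanishing of
$D$ follows by a dimension count from Fender's computation of the
local homology, \cite{Fe}. For convex and star-shaped domains in
$\R^{2n}$, the spectral invariants have been identified with classical
minimax values by Matijevi\'c, \cite{Ma}, and by Gutt and Ramos,
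\cite{GR}. None of these results is used here.

\subsection{Results}
Set $G=S^1=\R/\Z$. Let $W$ be a Liouville domain with contact boundary
$(M,\alpha)$ and $c_1(TW)|_{\pi_2(W)}=0$. We consider closed Reeb
orbits, simple or iterated, that are contractible in $W$, and write
$\CS(\alpha)$ for the set of their periods. Let $I=[a,\,b]$, where
$0<a<b\leq\infty$ and $a,b\notin\CS(\alpha)$.

\begin{Theorem}[{\cite[Thms.\ 1.1 and 3.4]{GG}}]
\label{thm:SH}
If the closed Reeb orbits with period in $I$ are isolated, then
$$
\s_{D(w)}(\alpha)<\s_w(\alpha)
\quad\text{whenever } 0\neq w\in\SH^{G,I}_*(W;\Q).
$$
\end{Theorem}

For small $a$ and $b=\infty$ this is the inequality for
$\SH^{G,+}_*(W;\Q)$.

Next, let $(V,\omega)$ be symplectically aspherical, i.e., $[\omega]$
and $c_1(TV)$ vanish on $\pi_2(V)$. We take $V$ to be either closed or
the completion of a compact manifold with contact type boundary. Let
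$H\colon V\to\R$ be an autonomous Hamiltonian, which in the second
case is linear at infinity with slope outside the period spectrum. We
consider contractible one-periodic orbits of $H$ and write $\CS(H)$
for the set of their actions. Now $I=[a,\,b]$ is any interval, finite
or not, with $a,b\notin\CS(H)$.

\begin{Theorem}[{\cite[Thm.\ 1.2]{GG}}]
\label{thm:HF}
If the one-periodic orbits of $H$ with action in $I$ are isolated and
non-constant, then
$$
\s_{D(w)}(H)<\s_w(H)
\quad\text{whenever } 0\neq w\in\HF^{G,I}_*(H;\Q).
$$
\end{Theorem}

Both theorems are deduced from the following integral statement. The
\emph{multiplicity} of a non-constant periodic orbit is the number of
times it covers its image.

\begin{Theorem}
\label{thm:kD}
Under the hypotheses of Theorem \ref{thm:SH} or Theorem \ref{thm:HF},
suppose that $I$ is finite and contains exactly one point $c$ of the
spectrum. Let $k$ be the least common multiple of the multiplicities
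of the orbits with action $c$. Then $kD=0$ on $\SH^{G,I}_*(W)$,
respectively on $\HF^{G,I}_*(H)$, for every coefficient ring.
\end{Theorem}

\begin{Corollary}
\label{cor:p}
In Theorems \ref{thm:SH} and \ref{thm:HF}, replace $\Q$ by a field of
characteristic $p>0$. Then $\s_{D(w)}<\s_w$ unless some orbit with
action $\s_w$ has multiplicity divisible by~$p$.
\end{Corollary}

The exception does occur, already for irrational ellipsoids; see
\cite[Example 1.2]{CGG26}.

\subsection{Organization of the paper}
Sections \ref{sec:conv} and \ref{sec:def} recall the definitions and
state the foundational facts on which we rely. The new part of the
proof occupies Sections \ref{sec:F} and \ref{sec:split}. Theorem
\ref{thm:HF} is deduced in Section \ref{sec:LS}, and Theorem
\ref{thm:SH} in Section~\ref{sec:SH}.

\subsection{Conventions and notation}
\label{sec:conv}
Our signs are those of \cite{GG}. Thus $i_{X_H}\omega=-dH$, and the
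action of a contractible loop $z$ is
$$
\CA_H(z)=\CA(z)-\int_0^1H(z(t))\,dt,
$$
where $\CA(z)$ is the symplectic area of a disk spanning $z$. We write
$\Lambda$ for the space of smooth contractible loops in $V$.

An orbit is \emph{isolated} if the only nearby orbits are its time
shifts. (For Reeb orbits, the periods are also required to be nearby.)
By the Arzel\`a--Ascoli theorem, the hypotheses of Theorems
\ref{thm:SH} and \ref{thm:HF} imply that, up to time shift, only
finitely many orbits have action in $I\cap(-\infty,\,t]$, for every
$t\in\R$.

Let $E^I$ stand for either $\HF_*^{G,I}(H)$ or $\SH_*^{G,I}(W)$, and
$\CS$ for the corresponding spectrum, which is a closed set.
End-points of intervals always lie outside $\CS$. As for any homology
filtered by action, $E^I=0$ when $I\cap\CS=\emptyset$, the group
$E^{[a,\,\infty]}$ is the direct limit of the groups $E^{[a,\,b]}$,
and for $a<t<b$ there is a long exact sequence
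\begin{equation}
\label{eq:LES}
\cdots\to E^{[a,\,t]}\to E^{[a,\,b]}\to E^{[t,\,b]}\to\cdots
\end{equation}
in which the two displayed maps commute with $D$. The \emph{spectral
  invariant} $\s_w$ of a non-zero class $w\in E^{[a,\,b]}$ is the
infimum of those $t$ for which $w$ comes from $E^{[a,\,t]}$. We put
$\s_0=-\infty$; the convention $\s_0=a$ would serve equally well.

\section{Shift operator: Floer homology}

\subsection{Equivariant Floer homology and the shift operator}
\label{sec:def}
We recall the construction from \cite{Vi,BO10,BO13}, which is the one
adopted in \cite[Sects.\ 2.2.2 and 2.2.3]{GG}. Nothing in this
subsection requires the orbits of $H$ to be isolated or non-constant.

\subsubsection{Trajectories}
A \emph{parametrized Hamiltonian}
$K\colon S^1\times V\times S^{2m+1}\to\R$ has the action functional
$$
\CA_K(z,\zeta)=\CA(z)-\int_0^1K(t,z(t),\zeta)\,dt
$$
on $\Lambda\times S^{2m+1}$. Choose a metric on $S^{2m+1}$ and a
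$(t,\zeta)$-dependent almost complex structure $J$ for which
$\omega(J\cdot,\cdot)$ is a metric, with norm $|\cdot|_J$. A
\emph{trajectory} of $K$ is an anti-gradient line
$s\mapsto(u(s),\lambda(s))$ of $\CA_K$ joining two critical points:
\begin{equation}
\label{eq:Floer}
\p_su+J(\p_tu-X_K)=0,\qquad
\dot\lambda=\int_0^1\nabla_\zeta K(t,u,\lambda)\,dt .
\end{equation}
With $\|\cdot\|_J$ denoting the $L^2$-norm in $t$, we have along a
trajectory
\begin{equation}
\label{eq:energy}
-\frac{d}{ds}\CA_K(u,\lambda)=\|\p_su\|_J^2+|\dot\lambda|^2 .
\end{equation}

We fix a background structure $J_0$, with norms $|\cdot|$ and
$\|\cdot\|$, and use only structures $J$ so close to it that
$|\cdot|_J\geq\frac12|\cdot|$. When $V$ is open, we take $K=H$ and $J$
cylindrical outside a fixed large compact set $Z$. By the maximum
principle, all orbits and trajectories then lie in $Z$. When $V$ is
closed, $Z=V$.

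\subsubsection{The Gysin sequence}
The group $G$ acts freely on $\Lambda\times S^{2m+1}$ by
$\theta\cdot(z,\zeta)=(z(\cdot-\theta),e^{2\pi i\theta}\zeta)$. Let
$\tH$ be a parametrized Hamiltonian close to $H$ such that
$\CA_{\tH}$ is $G$-invariant and transversely non-degenerate, and let
the auxiliary data be invariant and regular. The critical points with
action in $I$ form finitely many free $G$-orbits $S$. These circles,
graded by an index $\mu(S)$, generate a complex with homology
$\HF^{G,I}_*(\tH)$.

On each $S$ choose a generic Morse function with one maximum $S^+$ and
one minimum $S^-$. The \emph{Morse--Bott complex} $(\Cc,\p)$ is the
free abelian group on these points, with $\deg S^+=\mu(S)+1$ and
$\deg S^-=\mu(S)$. Its differential is the signed count of
\emph{cascades}, i.e., of paths made of anti-gradient segments in the
circles and of non-constant trajectories of $\tH$, that lower the
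degree by one. Cascades or trajectories lowering the degree by one are
called \emph{rigid}. We use two facts from the construction.

\smallskip
\noindent\textbf{(A) The definition of $D$}
(\cite[Sect.\ 5]{BO13}). A non-constant trajectory of $\tH$ lowers
$\mu$. Hence the only rigid cascades from a maximum $S^+$ to a minimum
are the two arcs of $S$ from $S^+$ to $S^-$. These arcs have opposite
signs. The maxima therefore span a subcomplex $\Cc^+$, and there is an
exact sequence of complexes
\begin{equation}
\label{eq:SES}
0\to\Cc^+\xrightarrow{\ \iota\ }\Cc\xrightarrow{\ \pi\ }\Cc^-\to0,
\end{equation}
with $\Cc^-$ freely generated by the minima. Here
$\Ho_*(\Cc^-)=\HF^{G,I}_*(\tH)$ and
$\Ho_*(\Cc^+)=\HF^{G,I}_{*-1}(\tH)$, and $D$ is by definition the
connecting map of \eqref{eq:SES}. The group $\HF_*^{G,I}(H)$ and the
operator $D$ on it are obtained by letting $\tH\to H$ and then
$m\to\infty$.

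\smallskip
\noindent\textbf{(B) The correspondence theorem}
(\cite[Thm.\ 3.7]{BO09}, as applied in \cite[Sect.\ 5]{BO13}). The
complex $\Cc$ is the ordinary Floer complex, in the interval $I$, of a
non-degenerate, non-invariant perturbation $K$ of $\tH$ with regular
auxiliary data. More precisely, the critical points of $\CA_K$
correspond to the points $S^\pm$, and the rigid trajectories of $K$
correspond bijectively, with signs, to the rigid cascades. The
perturbation can be taken arbitrarily small. As it tends to zero, each
rigid trajectory converges to its cascade as an unparametrized path in
$C^0(S^1,V)\times S^{2m+1}$.

\subsection{A Fourier coefficient}
\label{sec:F}
Let $H$, $I$, $c$ and $k$ be as in Theorem \ref{thm:kD}, and let
$x_1,\dots,x_N$ be the orbits with action $c$, one from each class of
time shifts. Since $H$ is autonomous, their images are disjoint
embedded circles. The minimal period of each $x_j$ is an integer
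multiple of $1/k$. Hence the formula
$$
f(x_j(t))=e^{2\pi ikt}
$$
defines a smooth function on the union of these circles. Extend it to
a smooth function $f\colon V\to\C$ and set
$$
F(z)=\int_0^1f(z(t))\,e^{-2\pi ikt}\,dt .
$$
We also regard $F$ as a function on $\Lambda\times S^{2m+1}$
independent of the second variable. Clearly $F(x_j)=1$ and
\begin{equation}
\label{eq:weight}
F\big(z(\cdot-\theta)\big)=e^{-2\pi ik\theta}F(z).
\end{equation}
In particular, $|F|=1$ on all orbits of $H$ with action in $I$.

\begin{Lemma}
\label{lemma:energy}
There are $\delta>0$ and $\eps>0$, independent of $m$, with the
following property. Let $K$ be any parametrized Hamiltonian with
$|K-H|\leq\delta$ and $|X_K-X_H|\leq\delta$. Then $|F|>1/2$ at the
critical points of $\CA_K$ with action in $I$, and $F$ has no zeros on
any trajectory joining two such points whose actions differ by less
than $\eps$.
\end{Lemma}

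\begin{proof}
We first find $\delta>0$ such that, for $z\in\Lambda$ with image in
$Z$,
\begin{equation}
\label{eq:PS}
|F(z)|\leq\tfrac12\ \text{ and }\ \dist\big(\CA_H(z),I\big)\leq\delta
\quad\Longrightarrow\quad
\|\dot z-X_H(z)\|>2\delta .
\end{equation}
If there were none, we would have loops $z_j$ in $Z$ with
$|F(z_j)|\leq1/2$, $\dist(\CA_H(z_j),I)\to0$ and
$\|\dot z_j-X_H(z_j)\|\to0$. Then $\|\dot z_j\|$ is bounded, so a
subsequence converges uniformly to a contractible loop $z$. Embedding
$V$ in a Euclidean space, we get $\dot z_j\to X_H(z)$ in $L^2$. Thus
$z$ is a one-periodic orbit of $H$ and $z_j\to z$ in $W^{1,2}$. By
continuity, $\CA_H(z)\in I$ and $|F(z)|\leq1/2$, a contradiction.

For $K$ as in the lemma, \eqref{eq:PS} gives
\begin{equation}
\label{eq:PSK}
|F(z)|\leq\tfrac12\ \text{ and }\ \CA_K(z,\zeta)\in I
\quad\Longrightarrow\quad
\|\dot z-X_K\|>\delta .
\end{equation}
This proves the claim about critical points.

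Now let $(u,\lambda)$ be a trajectory joining two critical points with
action in $I$. The action stays in $I$ along it. With
$L=\max_Z|df|$, we have
$\big|\frac{d}{ds}F(u(s))\big|\leq L\|\p_su\|$. By \eqref{eq:Floer},
$\|\p_su\|_J=\|\p_tu-X_K\|_J$. So, whenever $|F(u(s))|\leq1/2$,
\eqref{eq:energy} and \eqref{eq:PSK} yield
$$
-\frac{d}{ds}\CA_K(u,\lambda)
\geq\frac14\,\|\p_tu-X_K\|\,\|\p_su\|
\geq\frac{\delta}{4L}\,\Big|\frac{d}{ds}F(u(s))\Big| .
$$
The plane curve $F(u(s))$ starts outside the disk of radius $1/2$
about the origin. To reach the origin it must travel a distance of at
least $1/2$ inside that disk, and the action then drops by at least
$\eps:=\delta/(8L)$.
\end{proof}

\subsection{Splitting the Gysin sequence}
\label{sec:split}
By \eqref{eq:LES}, shrinking $I$ around $c$ changes neither
$\HF_*^{G,I}(H)$ nor $D$, and Lemma \ref{lemma:energy} remains true
with the same constants. We may thus assume that $I$ has length less
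than $\eps$.

Fix $m$ and $\tH$ with $|\tH-H|\leq\delta/2$ and
$|X_{\tH}-X_H|\leq\delta/2$. Take $K$ as in (B), so close to $\tH$
that Lemma \ref{lemma:energy} applies to it too. Then $F$ has no zeros
on any trajectory of $K$ between generators of $\Cc$, end-points
included.

For each generator $p$ choose a value $\phi(p)\in\R$ of $\arg F(p)$.
For a trajectory $\gamma$ from $p$ to $q$, let $\Delta(\gamma)$ be the
increment of a continuous branch of $\arg F$ along $\gamma$, and put
$$
\wind(\gamma)=\frac{\Delta(\gamma)+\phi(p)-\phi(q)}{2\pi}\in\Z .
$$
Alongside the differential, consider the weighted count
$\Theta\colon\Cc_*\to\Cc_{*-1}$:
$$
\p p=\sum_{\gamma\colon p\to q}\sign(\gamma)\,q,
\qquad
\Theta p=\sum_{\gamma\colon p\to q}\sign(\gamma)\wind(\gamma)\,q .
$$
Both sums run over the rigid trajectories of $K$ from $p$ to
generators $q$ of $\Cc$.

\begin{Lemma}
\label{lemma:theta}
If $K$ is sufficiently close to $\tH$, then
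\begin{itemize}
\item[\rm(i)] $\p\Theta+\Theta\p=0$;
\item[\rm(ii)] $\pi\Theta\iota(S^+)=\pm k\,S^-$ for every critical
  circle $S$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The coefficient of a generator $r$ in $(\p\Theta+\Theta\p)p$ is
\begin{equation}
\label{eq:sum}
\sum_{(\gamma,\gamma')}\sign(\gamma)\sign(\gamma')
\big(\wind(\gamma)+\wind(\gamma')\big),
\end{equation}
summed over pairs of consecutive rigid trajectories $p\to q\to r$. As
in the proof that $\p^2=0$, these pairs are the ends of the intervals
in the compactified one-dimensional space of trajectories from $p$ to
$r$, and the two ends of an interval carry opposite signs. Along such
an interval the trajectories vary continuously as unparametrized paths
in $C^0(S^1,V)\times S^{2m+1}$. Applying $F$ gives a homotopy of paths
from $F(p)$ to $F(r)$ in $\C\setminus\{0\}$. Hence
$$
\wind(\gamma)+\wind(\gamma')
=\frac{\Delta(\gamma)+\Delta(\gamma')+\phi(p)-\phi(r)}{2\pi}
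$$
takes the same value at the two ends, and \eqref{eq:sum} cancels in
pairs.

(ii) By (A) and (B), exactly two rigid trajectories $\gamma_1$ and
$\gamma_2$ go from $S^+$ to minima. Both end at $S^-$, and their signs
are opposite. Therefore
$$
\pi\Theta\iota(S^+)=\pm\big(\wind(\gamma_1)-\wind(\gamma_2)\big)S^- .
$$
The difference in parentheses is the degree of $F$ on the loop formed
by $\gamma_1$ and the reverse of $\gamma_2$. By (B), this loop is
uniformly close to the circle $S$ traversed once. On $S$ we have
$|F|>1/2$ by Lemma \ref{lemma:energy} applied to $\tH$, and $F$ has
degree $\pm k$ there by~\eqref{eq:weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kD} for Floer homology]
By Lemma \ref{lemma:theta}(ii), $\pi\Theta\iota=k\sigma$, where
$\sigma\colon\Cc^+\to\Cc^-$ is an isomorphism of the form
$S^+\mapsto\pm S^-$. By (i), $k\sigma$ anticommutes with the
differentials, and so does $\sigma$ because $\Cc^-$ is torsion free.
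Thus $\sigma$ induces an isomorphism $\sigma_*$ in homology with any
coefficients. Since $D$ is the connecting map of \eqref{eq:SES}, we
have $\iota_*D=0$, and so
$$
\sigma_*(kD)=\pi_*\Theta_*\iota_*D=0 .
$$
Hence $kD=0$ on $\HF^{G,I}_*(\tH)$. This holds for every $m$ and every
$\tH$ close to $H$, and therefore on $\HF^{G,I}_*(H)$.
\end{proof}

\subsection{Proof of the Lusternik--Schnirelmann inequality}
\label{sec:LS}
What remains is formal. We use the notation $E^I$ and $\CS$ from
Section \ref{sec:conv}, so that the argument will also apply to
symplectic homology.

\begin{proof}[Proof of Theorem \ref{thm:HF} and of Corollary
  \ref{cor:p} for Floer homology]
The set $\CS\cap I$ has finitely many points below any given level.
List its points as $a_1<a_2<\cdots$ and choose real numbers $b_j$ in
the interior of $I=[a,\,b]$ with
$$
b_0<a_1<b_1<a_2<b_2<\cdots .
$$
Let $E_j$ be the image of $E^{[a,\,b_j]}$ in $E^I$. By \eqref{eq:LES},
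the image of $E^{[a,\,t]}$ changes only when $t$ crosses $\CS$. Thus
the subspaces $0=E_0\subset E_1\subset\cdots$ exhaust $E^I$, and
$\s_w=a_j$ for $w\in E_j\setminus E_{j-1}$.

Take such a class $w$, and let $k$ be the least common multiple of the
multiplicities of the orbits with action $a_j$. This integer is
invertible in $\Q$. It is also invertible in characteristic $p$ if
none of these multiplicities is divisible by $p$. In either case,
Theorem \ref{thm:kD} shows that $D$ vanishes on the last term of the
exact sequence
$$
E^{[a,\,b_{j-1}]}\to E^{[a,\,b_j]}\to E^{[b_{j-1},\,b_j]} .
$$
Hence $D$ maps the middle term into the image of the first. It follows
that $D(w)\in E_{j-1}$, and so $\s_{D(w)}<a_j=\s_w$.
\end{proof}

\begin{Remark}
  Isolation of the orbits entered Sections \ref{sec:F} and
  \ref{sec:split} only through the construction of $f$. Suppose
  instead that, for some $f$ and $k\geq1$, the function $F$ has no
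  zeros on the one-periodic orbits with action in $I$. After rescaling
  $f$, the same argument gives $kD=0$ on $\HF^{G,I'}_*(H)$ for all
  sufficiently short intervals $I'\subset I$. Constant orbits are
  always excluded, since $F$ vanishes on constant loops.
\end{Remark}

\section{Shift operator: symplectic homology}
\label{sec:SH}
Let $V=W\cup_M(M\times[1,\infty))$ be the completion of $W$, with
$\omega=d(r\alpha)$ on the cylindrical end. The group
$\SH_*^{G,I}(W)$, together with $D$, is the direct limit of the groups
$\HF_*^{G,I}(H)$ over Hamiltonians that are negative on $W$ and linear
at infinity.

As $\eta\to0^+$ and $\kappa\to\infty$ with $\kappa\notin\CS(\alpha)$,
a cofinal family is formed by the smooth functions $H$ such that
\begin{itemize}
\item $H=-\eta$ on $W$ and $H=h(r)$ on $M\times[1,\infty)$;
\item $h''>0$ on $(1,\,1+\eta)$ and $h'=\kappa$ on $[1+\eta,\,\infty)$.
\end{itemize}
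The constant orbits of such an $H$ are the points of $W$, and they
have action $\eta$. The non-constant orbits correspond bijectively,
with the same multiplicities, to the closed Reeb orbits of period
$T<\kappa$. Such an orbit lies on the level $r=\rho$ determined by
$h'(\rho)=T$. Its action $A(T)=\rho T-h(\rho)$ depends only on $T$. By
convexity, $-\eta\leq h(\rho)\leq T(\rho-1)$, and so
\begin{equation}
\label{eq:action}
T\leq A(T)\leq T+\eta\,(T+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:kD} for symplectic homology]
Let $I=[a,\,b]$ meet $\CS(\alpha)$ only at the interior point $c$, and
take $\kappa>b$. Since $\CS(\alpha)$ is closed and $a>0$, it follows
from \eqref{eq:action} that, for small $\eta$, the orbits of $H$ with
action in $I$ are exactly those coming from Reeb orbits of period $c$.
They are isolated and non-constant, and they all have the same action
$A(c)\in(a,\,b)$. By the Floer case, $kD=0$ on $\HF_*^{G,I}(H)$, with
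$k$ independent of $H$. The identity passes to the direct limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SH} and of Corollary
  \ref{cor:p} for symplectic homology]
With Theorem \ref{thm:kD} established, the argument of Section
\ref{sec:LS} applies as written to $E^I=\SH_*^{G,I}(W)$ and
$\CS=\CS(\alpha)$.
\end{proof}

\begin{Remark}
  For a star-shaped domain in $\R^{2n}$, the equivariant spectral
  invariants in characteristic $p$ are the numbers $\s_{w_j}$ for a
  sequence of non-zero classes with $D(w_{j+1})=w_j$. \c{C}ineli,
  Ginzburg and G\"urel proved that these numbers are bounded, and
  asked, among other things, whether their supremum is the action of a
  $p$-fold iterated orbit; see \cite[Thm.\ A and Sect.\
  1.2.1]{CGG26}. When the closed Reeb orbits are isolated, the
  sequence is eventually constant, and Corollary \ref{cor:p} shows
  that the answer is yes.
\end{Remark}

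\begin{thebibliography}{CGG26}

\bibitem[Be]{Be}
V. Benci, A geometrical index for the group $S^1$ and some
applications to the study of periodic solutions of ordinary
differential equations, \emph{Comm.\ Pure Appl.\ Math.}, \textbf{34}
(1981), 393--432.

\bibitem[BO09]{BO09}
F. Bourgeois, A. Oancea, Symplectic homology, autonomous Hamiltonians,
and Morse--Bott moduli spaces, \emph{Duke Math.\ J.}, \textbf{146}
(2009), 71--174.

\bibitem[BO10]{BO10}
F. Bourgeois, A. Oancea, Fredholm theory and transversality for the
parametrized and for the $S^1$-invariant symplectic action,
\emph{J. Eur.\ Math.\ Soc.}, \textbf{12} (2010), 1181--1229.

\bibitem[BO13]{BO13}
F. Bourgeois, A. Oancea, The Gysin exact sequence for
$S^1$-equivariant symplectic homology, \emph{J. Topol.\ Anal.},
\textbf{5} (2013), 361--407.

\bibitem[\c{C}GG24]{CGG24}
E. \c{C}ineli, V.L. Ginzburg, B.Z. G\"urel, Closed orbits of
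dynamically convex Reeb flows: towards the HZ- and multiplicity
conjectures, Preprint arXiv:2410.13093.

\bibitem[\c{C}GG26]{CGG26}
E. \c{C}ineli, V.L. Ginzburg, B.Z. G\"urel, Filtered symplectic
homology and closed Reeb orbits, Preprint arXiv:2606.13372.

\bibitem[FR]{FR}
E. Fadell, P. Rabinowitz, Generalized cohomological index theories for
Lie group actions with an application to bifurcation questions for
Hamiltonian systems, \emph{Invent.\ Math.}, \textbf{45} (1978),
139--174.

\bibitem[Fe]{Fe}
E. Fender, Local symplectic homology of Reeb orbits, Preprint
arXiv:2010.01438.

\bibitem[Fl]{Fl}
A. Floer, Symplectic fixed points and holomorphic spheres,
\emph{Comm.\ Math.\ Phys.}, \textbf{120} (1989), 575--611.

\bibitem[GG]{GG}
V.L. Ginzburg, B.Z. G\"urel, Lusternik--Schnirelmann theory and closed
Reeb orbits, \emph{Math.\ Z.}, \textbf{295} (2020), 515--582;
arXiv:1601.03092.

\bibitem[GR]{GR}
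J. Gutt, V.G.B. Ramos, The equivalence of Ekeland--Hofer and
equivariant symplectic homology capacities, Preprint, 2024.

\bibitem[Ma]{Ma}
S. Matijevi\'c, Positive ($S^1$-equivariant) symplectic homology of
convex domains, higher capacities, and Clarke's duality, Preprint
arXiv:2410.13673.

\bibitem[OS]{OS}
P. Ozsv\'ath, Z. Szab\'o, Holomorphic disks and topological invariants
for closed three-manifolds, \emph{Ann.\ of Math.} (2), \textbf{159}
(2004), 1027--1158.

\bibitem[Sa]{Sa}
D.A. Salamon, Lectures on Floer homology, in \emph{Symplectic Geometry
  and Topology}, IAS/Park City Math.\ Ser., vol.\ 7, Amer.\ Math.\
Soc., Providence, RI, 1999, 143--229.

\bibitem[Vi]{Vi}
C. Viterbo, Functors and computations in Floer homology with
applications, I, \emph{Geom.\ Funct.\ Anal.}, \textbf{9} (1999),
985--1033.

\end{thebibliography}

\end{document}
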